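\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\cB}{\bar B}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Injectivity of Cubings and Medians of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Isbell and of Mai and Tang, Culbertson, Guralnik and Stiller proved the following result, in which convergence is understood, as in their paper, for sequences of proper spaces.

\smallskip
{\bf Main Theorem.} If a complete metric space is a pointed Gromov--Hausdorff limit of locally finite piecewise-$\ell_\infty$ cubings, then it is injective.

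\smallskip
We give a short proof that never computes a distance. The coordinatewise median of two paths and a stationary point moves no faster, in the maximum norm, than the faster of the two paths. It follows at once that balls are median-convex, and hence have the Helly property. The argument treats all cubings and all weights together, and shows that every proper limit of piecewise-$\ell_\infty$ cubings is injective. An example shows that properness cannot be omitted.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Injective metric space, cubing, median, Helly property

\smallskip
\noindent{\bf 2020 MSC:} 51K05 (primary); 20F65, 54E40

\section{Introduction}
A \emph{cubing} is a simply connected, non-positively curved cubical complex. It becomes a \emph{piecewise-$\ell_\infty$ cubing} when its cubes are metrized as boxes in the maximum norm, with matching side lengths. Culbertson, Guralnik and Stiller~\cite{CGS} showed that limits of such spaces are injective. The purpose of this paper is to derive their theorem directly from the definitions. Section~\ref{sec:prelim} recalls those definitions, and the proof occupies Sections~\ref{sec:medians} and~\ref{sec:proof}.

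\subsection{Injective metrics on cubings}
A metric space $Z$ is \emph{injective} if every non-expansive map into $Z$ from a subspace of a metric space $Y$ has a non-expansive extension to $Y$. Write $B(p,r)$ for open balls and $\cB(p,r)$ for closed ones. Call a family of balls $\cB(z_i,r_i)$ \emph{admissible} if $d(z_i,z_j)\le r_i+r_j$ for all $i,j$. We use the classical criterion:

\begin{theorem}[Aronszajn--Panitchpakdi {\cite{AP}; see \cite[Proposition 2.3]{Lang}}]\label{thm:AP}
A non-empty metric space is injective if and only if every admissible family of closed balls, finite or infinite, has a common point.
\end{theorem}

Isbell~\cite{Isbell}, in dimension two, and Mai and Tang~\cite{MT}, in general, verified this criterion for cubical subdivisions of collapsible polyhedra. Van de Vel~\cite{vdV} related these polyhedra to median convexity, and Miesch~\cite{Miesch} extended the inductive method of Mai and Tang to a class of infinite cubings. A counterpart for graphs is due to Bandelt and van de Vel~\cite{BvdV}.

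\medskip
The work closest to ours is \cite{CGS} and that of Bowditch~\cite{Bowditch}. Both rest on the convexity of $\ell_\infty$-balls with respect to the median. In~\cite{CGS}, normal cube paths are used to show that the distance between two vertices of a unit cubing is the size of a longest chain of walls separating them. Convexity of balls is read off from this formula. It is then carried to all points and all weights by subdivision, deformation and passage to limits.

Bowditch works in the wider setting of median metric spaces, and defines a metric as a supremum over non-expansive median morphisms to $\RR$ (see also \cite[Section 2.2]{HHP}). Petyt and Zalloum~\cite{PZ} similarly define metrics as suprema over chains of walls. Such definitions make convexity of balls easy. To reach the piecewise-$\ell_\infty$ metric, however, one must still construct paths whose lengths approach the supremum. Either way, the proof passes through a min--max theorem.

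\subsection{Our results}
We show that no min--max theorem is needed. Suppose that $x$ and $y$ lie in $B(p,r)$, and travel from $p$ to each of them in unit time, along paths $\alpha$ and $\beta$ of speed less than $r$. For any point $z$, the path
\[
t\longmapsto\med(\alpha(t),\beta(t),z)
\]
starts at $p$, ends at $\med(x,y,z)$, and again has speed less than $r$. Thus $\med(x,y,z)$ lies in $B(p,r)$. This replaces the distance formula, the construction of geodesics, the subdivisions, the approximation of weights and the exhaustion by finite subcomplexes. It yields:

\begin{theorem}\label{thm:main}
Every proper metric space that is a pointed Gromov--Hausdorff limit of piecewise-$\ell_\infty$ cubings is injective.
\end{theorem}

Here \emph{proper} means that closed balls are compact. The cubings need not be locally finite, finite-dimensional or complete. In \cite[Section 2.2]{CGS} pointed convergence is defined for sequences of proper spaces, and a complete limit of such a sequence is proper (Lemma~\ref{lem:proper}). Theorem~\ref{thm:main} therefore contains the Main Theorem.

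\medskip
Several ingredients are borrowed. The plan of proving balls convex, applying a Helly argument and passing to the limit is that of~\cite{CGS}. Closure under the median and the Helly induction are standard facts of median algebra~\cite{Roller}, whose short proofs we include. The principle that a non-expansive majority operation forces the Helly property for balls is known from the theory of absolute retracts of graphs~\cite{JMP,Bandelt}. Continuous and Lipschitz majority operations have also been studied under the name of \emph{mixers}~\cite{vMvdV,Kovalev}. Our contribution is to apply this principle directly to the length metric of a weighted cubing, where it can be checked one coordinate at a time.

\subsection{A remaining question}
If the definition of convergence is extended to non-proper spaces, a complete limit of cubings still satisfies the criterion of Theorem~\ref{thm:AP} for finite families (Proposition~\ref{prop:finite}). It may fail the criterion for infinite families, even when it is the completion of a single locally finite cubing (Example~\ref{ex:completion}).

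\begin{question}
Which locally finite piecewise-$\ell_\infty$ cubings have injective completions?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Piecewise-$\ell_\infty$ Cubings}
We use the definition of \cite[Section 4.1]{CGS}, with the weights placed in the norm instead of the coordinates.

A \emph{poc set} is a poset $P$ with a least element $0$ and an order-reversing involution $a\mapsto a^\ast$, such that $a\le a^\ast$ only for $a=0$. It is \emph{discrete} if order intervals between elements other than $0,0^\ast$ are finite. A subset of $P$ is \emph{coherent} if it contains no $a,b$ with $a\le b^\ast$.

Fix a discrete poc set $P$ and a coherent set $U_0$ containing exactly one member of each pair $\{a,a^\ast\}$. Put $I=U_0\smallsetminus\{0^\ast\}$ and fix weights $w\colon I\to(0,\infty)$. Let $E$ be the space of finitely supported functions $I\to\RR$, with the norm
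\[
\norm{x}=\max_{a\in I}\,w(a)|x(a)|,
\]
and let $\square\subset E$ consist of the functions with values in $[0,1]$. The smallest face of $\square$ containing a point $x$ is the finite-dimensional cube
\[
C(x)=\{y\in\square : y(a)=x(a)\text{ whenever }x(a)\in\{0,1\}\}.
\]
A \emph{vertex} is a $\{0,1\}$-valued $v\in\square$. It determines a set $U_v$, obtained from $U_0$ by replacing $a$ with $a^\ast$ whenever $v(a)=1$. We call $v$ coherent if $U_v$ is coherent.

\begin{definition}[Piecewise-$\ell_\infty$ cubing]\label{def:cubing}
Let $X$ be the subcomplex of $\square$ spanned by the coherent vertices:
\[
X=\{x\in\square:\text{every vertex of }C(x)\text{ is coherent}\}.
\]
A \emph{string} is a sequence $x_0,\dots,x_m$ in which consecutive points lie in a common cube of $X$. Its length is $\sum_i\norm{x_i-x_{i-1}}$. The distance $d(x,y)$ is the infimum of the lengths of strings from $x$ to $y$. A \emph{piecewise-$\ell_\infty$ cubing} is a space $(X,d)$ of this form.
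\end{definition}

By the duality theorem of Sageev, Roller and Chepoi~\cite{Sageev,Roller,Chepoi}, the complexes $X$ are, up to isomorphism, exactly the cubings. This explains the name; our arguments use only Definition~\ref{def:cubing}. Note that $d(x,y)\ge\norm{x-y}$.

\subsection{Gromov--Hausdorff limits}
An \emph{$\epsilon$-correspondence} between two metric spaces is a relation that projects onto both, such that $|d(x,x')-d(z,z')|<\epsilon$ whenever $x$ is related to $z$ and $x'$ to $z'$.

\begin{definition}[Pointed convergence]\label{def:GH}
The pointed spaces $(X_n,b_n)$ converge to $(Z,b)$ if, for all $R,\epsilon>0$ and all sufficiently large $n$, there is an $\epsilon$-correspondence between $\cB(b_n,R)$ and $\cB(b,R)$.
\end{definition}

The definition in \cite{CGS} is this one, with the added requirement that the $X_n$ be proper.

\begin{lemma}\label{lem:proper}
A complete limit of proper spaces is proper.
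\end{lemma}
\begin{proof}
An $\epsilon$-correspondence turns a finite $\epsilon$-net in $\cB(b_n,R)$ into a finite $2\epsilon$-net in $\cB(b,R)$. So $\cB(b,R)$ is totally bounded as well as complete.
\end{proof}

\subsection{Medians}
The median of three real numbers is
\[
\med(s,t,u)=\max\{\min(s,t),\min(t,u),\min(s,u)\}.
\]
Medians in $E$ are taken coordinatewise. We need two properties:
\begin{itemize}
\item[(M1)] If two of the arguments are equal, the median is their common value.
\item[(M2)] If $f,g,h\colon[0,1]\to\RR$ are piecewise affine and $K$-Lipschitz, then so is $\med(f,g,h)$.
\end{itemize}
The second holds because maxima and minima preserve both conditions. Throughout, a piecewise affine map is continuous and has finitely many pieces.

\section{Piecewise-$\ell_\infty$ Cubings and their Medians}\label{sec:medians}
In this section $(X,d)$ is an arbitrary piecewise-$\ell_\infty$ cubing.

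\subsection{Medians of Points}

\begin{lemma}\label{lem:median}
If $x,y,z\in X$, then $m=\med(x,y,z)$ lies in $X$.
\end{lemma}
\begin{proof}
Clearly $m\in\square$. Suppose that $C(m)$ has an incoherent vertex $v$. Incoherence involves only two elements of $U_v$, so there are $a,b\in I$ such that every vertex agreeing with $v$ at $a$ and $b$ is incoherent.

Since $v\in C(m)$, we have $m(a)\ne1-v(a)$. By (M1), at most one of $x,y,z$ takes the value $1-v(a)$ at $a$. Likewise, at most one takes the value $1-v(b)$ at $b$. So one of the three, say $x$, does neither. Then $C(x)$ has a vertex agreeing with $v$ at $a$ and $b$, contrary to $x\in X$.
\end{proof}

\subsection{Medians of Paths}
An \emph{$L$-path} is a piecewise affine map $\gamma\colon[0,1]\to E$ that has image in $X$ and is $L$-Lipschitz for $\norm{\cdot}$. Because $\norm{\cdot}$ is a maximum norm, the Lipschitz condition says exactly that, for each $a\in I$, the $a$-coordinate of $\gamma$ is $L/w(a)$-Lipschitz.

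\begin{lemma}\label{lem:paths}
If $d(x,y)<r$, then $x$ is joined to $y$ by an $L$-path with $L<r$. Conversely, every $L$-path $\gamma$ satisfies $d(\gamma(s),\gamma(t))\le L|s-t|$.
\end{lemma}
\begin{proof}
For the first claim, take a string of length $L<r$ and traverse its segments at constant speed.

For the second, the triangle inequality lets us assume that $\gamma$ is affine on $[s,t]$. Let $u=(s+t)/2$. A coordinate of $\gamma$ that equals $0$ or $1$ at $u$ is constant on $[s,t]$, being affine with values in $[0,1]$. So $\gamma(s)$ and $\gamma(t)$ lie in the cube $C(\gamma(u))$ of $X$, and they form a string of length at most $L|s-t|$.
\end{proof}

\begin{lemma}[Balls are convex]\label{lem:balls}
If $x,y\in B(p,r)$ and $z\in X$, then $\med(x,y,z)\in B(p,r)$.
\end{lemma}
\begin{proof}
Choose $L<r$ and $L$-paths $\alpha$ from $p$ to $x$ and $\beta$ from $p$ to $y$. Put
\[
\gamma(t)=\med(\alpha(t),\beta(t),z).
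\]
By Lemma~\ref{lem:median}, $\gamma$ has image in $X$. Only finitely many of its coordinates are not identically zero, and applying (M2) to each of them shows that $\gamma$ is an $L$-path. It runs from $\med(p,p,z)=p$ to $\med(x,y,z)$. By Lemma~\ref{lem:paths}, these points are at distance at most $L<r$.
\end{proof}

\begin{proposition}[Helly property]\label{prop:helly}
If $r_1,\dots,r_k>0$ and $p_1,\dots,p_k\in X$ satisfy $d(p_i,p_j)<r_i+r_j$ for all $i,j$, then the balls $B(p_i,r_i)$ have a common point.
\end{proposition}
\begin{proof}
The case $k=1$ is trivial. For $k=2$, take an $L$-path $\gamma$ from $p_1$ to $p_2$ with $L<r_1+r_2$. By Lemma~\ref{lem:paths}, the point $\gamma\bigl(r_1/(r_1+r_2)\bigr)$ lies in both balls.

For $k\ge3$, induction gives points $x_1,x_2,x_3$ such that $x_j$ lies in every ball except possibly the $j$-th. Each ball contains at least two of these points. By Lemma~\ref{lem:balls} and the symmetry of the median, each ball contains $\med(x_1,x_2,x_3)$.
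\end{proof}

\section{Proof of the Main Theorem, Closing Remarks}

\subsection{Passing to the Limit}\label{sec:proof}
Let $(Z,b)$ be a limit of pointed piecewise-$\ell_\infty$ cubings $(X_n,b_n)$.

\begin{lemma}\label{lem:limit}
If $\cB(z_1,r_1),\dots,\cB(z_k,r_k)$ is an admissible family in $Z$ and $\epsilon>0$, then the balls $\cB(z_i,r_i+\epsilon)$ have a common point.
\end{lemma}
\begin{proof}
Put $\delta=\epsilon/2$. Choose $R>0$ such that $\cB(b,R)$ contains all the $z_i$, and choose a $\delta$-correspondence between some $\cB(b_n,R)$ and $\cB(b,R)$. Let $p_i$ be related to $z_i$. Then
\[
d(p_i,p_j)<(r_i+\delta)+(r_j+\delta)
\qquad\text{and}\qquad
d(p_i,b_n)<(r_i+\delta)+R.
\]
By Proposition~\ref{prop:helly}, some point $x$ lies in $B(b_n,R)$ and in every $B(p_i,r_i+\delta)$. Any $z$ related to $x$ satisfies $d(z,z_i)<r_i+2\delta$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the Main Theorem]
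The space $Z$ is proper, by hypothesis in the first case and by Lemma~\ref{lem:proper} in the second. Let $\cB(z_i,r_i)$, $i\in J$, be any admissible family. The sets $\cB(z_i,r_i+\epsilon)$, for $i\in J$ and $\epsilon>0$, are compact, and by Lemma~\ref{lem:limit} any finitely many of them meet. Hence they all have a common point, which lies in every $\cB(z_i,r_i)$. By Theorem~\ref{thm:AP}, $Z$ is injective.
\end{proof}

Taking a constant sequence shows that every proper piecewise-$\ell_\infty$ cubing, and in particular every finite one, is injective.

\subsection{Limits that are not Proper}
The proof is complete. We close by showing what holds if Definition~\ref{def:GH} is used with no properness assumption at all.

\begin{proposition}\label{prop:finite}
In a complete limit of piecewise-$\ell_\infty$ cubings, every finite admissible family of balls $\cB(z_i,r_i)$ has a common point.
\end{proposition}
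\begin{proof}
We choose points $y_n$ with $d(y_n,z_i)\le r_i+2^{-n}$ for all $i$. Lemma~\ref{lem:limit} provides $y_0$. Given $y_n$, the family remains admissible when $\cB(y_n,2^{-n})$ is added to it. The same lemma, with $\epsilon=2^{-n-1}$, then provides $y_{n+1}$, with $d(y_n,y_{n+1})\le 2^{1-n}$. The sequence is Cauchy, and its limit is the required point.
\end{proof}

The next example shows that infinite families behave differently. It is a locally finite variant of the increasing union of cubes considered in~\cite{Miesch}.

\begin{example}[A completion that is not injective]\label{ex:completion}
Let $P$ be the poc set generated by elements $a_n,c_n$, $n\ge1$, with the relations $a_n<a_m$ and $a_n<c_m$ for $n<m$. Let $I$ consist of the $a_n$ and the $c_n$, and put $w(a_n)=2^{-n}$ and $w(c_n)=1$.

Then $X$ is the union of cubes $Q_n$, $n\ge1$. On $Q_n$ the coordinates $a_1,\dots,a_{n-1}$ equal $1$, the coordinates $a_n,c_1,\dots,c_n$ are free, and all others vanish. Since $Q_n$ and $Q_m$ are disjoint for $|n-m|\ge2$, the cubing is locally finite.

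Let $p_n$ be the vertex with support $\{a_1,\dots,a_n,c_n\}$. For $n<m$, one can go from $p_n$ to $p_m$ by raising the coordinates $a_{n+1},\dots,a_m$ in turn and then taking one step in $Q_m$. Hence $d(p_n,p_m)\le1+2^{-n}$, and the family $\cB(p_n,\tfrac12+2^{-n})$ is admissible.

On the other hand, every $x\in X$ has $x(c_n)=0$ for large $n$, so that
\[
\liminf_{n\to\infty} d(x,p_n)\ge1.
\]
By density this holds for every $x$ in the completion $\widehat X$. The family therefore has no common point in $\widehat X$, and $\widehat X$ is not injective.
\end{example}

Since $X$ is a length space, its closed balls are dense in the corresponding balls of $\widehat X$. So $\widehat X$ is a limit of the constant sequence $X$ in the sense of Definition~\ref{def:GH}. Thus the properness built into the definition of convergence in~\cite{CGS} is essential to the Main Theorem. The example also shows that the corollary on completions of locally finite cubings in \cite[Section 5]{CGS} needs an additional hypothesis. By Theorem~\ref{thm:main}, it suffices that the completion be proper.

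\end{document}
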